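\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Closed unitary orbits]{A short proof of Sherman's theorem on closed unitary orbits of normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherman determined the norm and strong* closures of the unitary orbit of a normal operator in an arbitrary von Neumann algebra. We give a short proof of his theorem, in full generality, from textbook facts about projections.

For the norm closure we apply the selection rule of the Vitali covering lemma to discs in the plane, ranking the discs by the size of their spectral projections. For the strong* closure we construct a single partial isometry and approximate it by unitaries. Neither construction depends on the cardinality of the algebra, and no unbounded traces are used.
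\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Two normal matrices are unitarily equivalent when they have the same eigenvalues with the same multiplicities. In infinite dimensions a comparably simple statement survives if one closes the unitary orbit and measures multiplicity on open sets. For the algebra of all bounded operators on a Hilbert space, this was worked out by Gellar and Page (\cite{GP}) and Hadwin (\cite{H1977,H1981}). In a general von Neumann algebra $\M$, multiplicity is measured by Murray-von Neumann equivalence, and the complete answer is due to Sherman (\cite{S}). The purpose of this paper is to simplify its proof.

We write $\U(h)$ for the set of conjugates $uhu^*$ of $h \in \M$ by unitaries $u \in \M$. When $h$ is normal, $\chi_B(h)$ is its spectral projection for the Borel set $B \subseteq \C$. Equivalence and subequivalence of projections in $\M$ are denoted by $\sim$ and $\preccurlyeq$.

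\begin{theorem} \label{T:main} $($\cite[Theorem 1.3]{S}$)$
Let $\M$ be any von Neumann algebra, let $h \in \M$ be normal, and let $k \in \M$.
\begin{enumerate}
\item These are equivalent:
\begin{enumerate}
\item $k \in \overline{\U(h)}^{s^*}$, the strong* closure;
\item $k$ is normal and $k \in \overline{\U(h)}^{s}$, the strong closure;
\item $k$ is normal, and for every open $\Os \subseteq \C$ the projection $\chi_\Os(k)$ lies in the strong closure of $\{p \mid p \sim \chi_\Os(h)\}$.
\end{enumerate}
\item The operator $k$ lies in the norm closure $\overline{\U(h)}^{\|\|}$ if and only if $k$ is normal and $\chi_\Os(k) \sim \chi_\Os(h)$ for every open $\Os \subseteq \C$.
\end{enumerate}
\end{theorem}

Part (2) can be reached by other routes under additional hypotheses. For $\sigma$-finite factors it follows from the distance estimates of Hiai and Nakamura (\cite{HN}). For algebras with separable predual it is contained in work of Ding and Hadwin (\cite{DH}), and for finite algebras there is a short trace argument in Li, Hadwin, and Liu (\cite[Theorem 2]{LHL}). The only earlier proof of the whole theorem that we know is the original one.

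The difficulty is in producing unitaries from the spectral conditions. One would like to cut the plane into small pieces and match spectral projections piece by piece, but the hypotheses concern only open sets. In a $\sigma$-finite algebra one can cut along lines whose spectral projections vanish. In general no such grid exists: every point of a disc may be an eigenvalue. Sherman therefore redistributes the spectral projections of the edges and vertices of a grid, in one way for the norm closure and in another for the strong closure. For the latter he also treats operators with finite spectrum separately, and relies on a description of the strong closures of equivalence classes of projections from \cite{S2}.

Two observations allow us to omit all of this.

For the norm closure, cover the spectra by finitely many small discs and list them in decreasing order of their spectral projections. Among the discs with properly infinite projections, select a disjoint family greedily, as in the Vitali covering lemma. Each selected disc can absorb its later neighbors without changing the class of its projection, for $h$ or for $k$. The discs with finite projections are handled by cancellation. This gives the required partition in one pass.

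For the strong closure, only finitely many vectors matter at a time, so the grid lines need only be null for one scalar measure. Matching subprojections over the open squares gives a partial isometry that almost intertwines $h$ and $k$ and is almost isometric on the given vectors. A general lemma then replaces it by a unitary.

Section \ref{S:back} lists the standard facts we use and proves four short lemmas. Section \ref{S:proof} proves the theorem, and Section \ref{S:rel} identifies the ideas taken from earlier work.

\section{Background} \label{S:back}

We let $\M$ act on a Hilbert space $\h$. All our limits are taken in bounded sets, so the choice of $\h$ is immaterial. We put $p^\perp = 1-p$, and we count $0$ as a finite projection. A nonzero projection $p$ is \textit{properly infinite} if no central projection $z$ makes $zp$ finite and nonzero.

Apart from the spectral theorem, the proof rests on the following facts, for which see \cite[Sections V.1 and V.2]{T}.

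\begin{enumerate}
\item[(P1)] The relations $\sim$ and $\preccurlyeq$ are additive over orthogonal families, and $p \preccurlyeq q \preccurlyeq p$ implies $p \sim q$. The left and right supports of an element of $\M$ are equivalent.
\item[(P2)] Given $p$ and $q$, there is a central projection $z$ with $zp \preccurlyeq zq$ and $z^\perp q \preccurlyeq z^\perp p$. Given $p$, there is a central projection $z$ with $zp$ finite and $z^\perp p$ properly infinite or zero.
\item[(P3)] A properly infinite projection $p$ is the sum of an infinite sequence of projections equivalent to $p$. Hence any countable orthogonal sum of projections $\preccurlyeq p$ is again $\preccurlyeq p$.
\item[(P4)] If $p \sim q$ are finite, then $p^\perp \sim q^\perp$.
\item[(P5)] A finite von Neumann algebra has a $\sigma$-weakly continuous center-valued trace $T$, and $p \sim q$ if and only if $T(p) = T(q)$.
\end{enumerate}

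The left support of $qp$ is $q - (q \wedge p^\perp)$, so (P1) gives
\begin{equation} \label{E:supp}
q - (q \wedge p^\perp) \preccurlyeq p.
\end{equation}
Also, if $p \sim q$ are finite, we may carry $p$ onto $q$ by a partial isometry and apply (P4) in $q\M q$. This gives the cancellation law
\begin{equation} \label{E:cancel}
p' \leq p, \quad q' \leq q, \quad p' \sim q' \quad \Rightarrow \quad p - p' \sim q - q'.
\end{equation}

Both of our constructions end with the same estimate.

\begin{lemma} \label{T:block}
Let $h,k \in \M$ be normal, and let $B_1, \dots, B_n \subseteq \C$ be disjoint Borel sets of diameter at most $\delta$. Let $v_j \in \M$ be partial isometries with $v_j^* v_j \leq \chi_{B_j}(k)$ and $v_j v_j^* \leq \chi_{B_j}(h)$. Then $v = \sum v_j$ is a partial isometry, and $\|hv - vk\| \leq 2\delta$.
\end{lemma}

\begin{proof}
The $v_j$ have orthogonal initial projections and orthogonal final projections, so $v$ is a partial isometry. Discard any empty $B_j$, pick $\lambda_j \in B_j$, and set $g(\lambda) = \sum (\lambda - \lambda_j)\chi_{B_j}(\lambda)$. Then $|g| \leq \delta$ and
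$$hv - vk = \sum \big( (h - \lambda_j) v_j - v_j (k - \lambda_j) \big) = g(h) v - v g(k). \qedhere$$
\end{proof}

A partial isometry need not extend to a unitary, but in the strong topology it nearly does.

\begin{lemma} \label{T:extend}
Let $v \in \M$ be a partial isometry, and put $e = v^*v$. There are unitaries $u_n \in \M$ with $u_n e \to v$ strongly.
\end{lemma}

\begin{proof}
By (P2) we may assume that $e$ is finite or properly infinite. If $e$ is finite, $v$ extends to a unitary by (P4). Otherwise (P3) provides projections $e_n \nearrow e$ with $e - e_n \sim e$. Then
$$1 - e_n = e^\perp + (e - e_n) \sim 1, \qquad 1 - v e_n v^* = (vv^*)^\perp + v(e - e_n)v^* \sim 1.$$
So $v e_n$ extends to a unitary $u_n$, and $u_n e - v = (u_n - v)(e - e_n) \to 0$ strongly.
\end{proof}

The next lemma contains all we need to know about strong limits of equivalent projections.

\begin{lemma} \label{T:limits}
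Let $p,q,r \in \M$ be projections.
\begin{enumerate}
\item If $p_\alpha \sim p$ and $p_\alpha q \to q$ strongly, then $q$ is a strong limit of projections $r_\alpha \leq q$ with $r_\alpha \preccurlyeq p$.
\item If $\M$ is properly infinite and $r \preccurlyeq p$, then $r$ is a strong limit of projections equivalent to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r_\alpha = q - (q \wedge p_\alpha^\perp)$. Then $r_\alpha \preccurlyeq p$ by \eqref{E:supp}, and
$$q - r_\alpha = (q \wedge p_\alpha^\perp)(q - p_\alpha q) \to 0 \quad \text{strongly}.$$

(2) Let $r \sim r_0 \leq p$. By (P3) there are isometries $s,t \in \M$ with orthogonal ranges. The projection $x = srs^* + t(p - r_0)t^*$ is equivalent to $p$ and satisfies $xs = sr$. Lemma \ref{T:extend} gives unitaries $u_n \to s$ strongly, and then
$$u_n^* x u_n - r = u_n^*(x u_n - u_n r) \to 0 \quad \text{strongly}. \qedhere$$
\end{proof}

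\begin{lemma} \label{T:seq}
If a sequence of projections $q_n \preccurlyeq p$ increases to $q$, then $q \preccurlyeq p$.
\end{lemma}

\begin{proof}
Put $q_0 = 0$ and $d_n = q_n - q_{n-1}$, so that $q = \sum d_n$. If $p$ is properly infinite, apply (P3). By (P2) it remains to treat finite $p$, for which we choose orthogonal projections $p_n \leq p$ with $p_n \sim d_n$ inductively. Given $p_1, \dots, p_{n-1}$, take $w$ with $w^*w = q_n$ and $ww^* \leq p$. Since $\sum_{j<n} p_j \sim w q_{n-1} w^*$, \eqref{E:cancel} gives
$$p - \sum_{j<n} p_j \sim p - w q_{n-1} w^* \geq w d_n w^* \sim d_n.$$
So $p_n$ can be chosen, and finally $q \sim \sum p_n \leq p$.
\end{proof}

\section{Proof of Theorem \ref{T:main}} \label{S:proof}

Multiplication is strongly continuous on bounded sets, so every strong* limit of operators in $\U(h)$ is normal. In particular, so is every norm limit. Conversely, suppose that $h_\alpha \in \U(h)$ converge strongly to a normal operator $k$. Then $h_\alpha^* \to k^*$ weakly and
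$$\|h_\alpha^* \xi\| = \|h_\alpha \xi\| \to \|k\xi\| = \|k^*\xi\|, \qquad \xi \in \h,$$
so $h_\alpha^* \to k^*$ strongly. Thus (a) and (b) are equivalent.

From now on $h$ and $k$ are both normal, and we abbreviate
$$E(B) = \chi_B(h), \qquad F(B) = \chi_B(k).$$
What remains to be shown is that
\begin{gather}
\label{E:strong} k \in \overline{\U(h)}^{s^*} \iff F(\Os) \in \overline{\{p \mid p \sim E(\Os)\}}^{s} \text{ for all open } \Os, \\
\label{E:norm} k \in \overline{\U(h)}^{\|\|} \iff F(\Os) \sim E(\Os) \text{ for all open } \Os.
\end{gather}

For the forward implications, fix an open set $\Os$ and let
$$f_n(\lambda) = \min\{1, \, n \operatorname{dist}(\lambda, \C \setminus \Os)\},$$
with $f_n = 1$ if $\Os = \C$. These continuous functions increase to $\chi_\Os$. If $u_\alpha h u_\alpha^* \to k$ strong* (respectively, in norm), then $u_\alpha f_n(h) u_\alpha^* \to f_n(k)$ strongly (respectively, in norm). To see this, approximate $f_n$ uniformly on $\{|\lambda| \leq \|h\|\}$ by polynomials in $\lambda$ and $\bar\lambda$.

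\smallskip

\textit{Proof of \eqref{E:strong}, $(\Rightarrow)$:} Let $u_\alpha h u_\alpha^* \to k$ strong*. By (P2) we may assume that $\M$ is finite or properly infinite.

If $\M$ is finite, then
$$T(f_n(k)) = \lim_\alpha T(u_\alpha f_n(h) u_\alpha^*) = T(f_n(h)).$$
Letting $n \to \infty$ gives $T(F(\Os)) = T(E(\Os))$, so $F(\Os) \sim E(\Os)$.

If $\M$ is properly infinite, put $p_\alpha = u_\alpha E(\Os) u_\alpha^* \geq u_\alpha f_n(h) u_\alpha^*$. For $\xi$ in the range of $F(\Os)$,
$$\liminf_\alpha \langle p_\alpha \xi, \xi \rangle \geq \sup_n \langle f_n(k) \xi, \xi \rangle = \|\xi\|^2.$$
Hence $p_\alpha F(\Os) \to F(\Os)$ strongly. By Lemma \ref{T:limits}(1), $F(\Os)$ is a strong limit of projections $\preccurlyeq E(\Os)$. By Lemma \ref{T:limits}(2), each of these lies in the strong closure of $\{p \mid p \sim E(\Os)\}$, and therefore so does $F(\Os)$.

\smallskip

\textit{Proof of \eqref{E:norm}, $(\Rightarrow)$:} The projections $q_n = F(\{f_1 > 1/n\})$ increase to $F(\Os)$. Given $n$, choose a unitary $u$ with $\|u f_1(h) u^* - f_1(k)\| < 1/n$, and put $p = uE(\Os)u^*$. A unit vector $\xi$ in the range of $q_n \wedge p^\perp$ would satisfy both $\langle f_1(k)\xi, \xi \rangle \geq 1/n$ and $u f_1(h) u^* \xi = 0$, which is impossible. So $q_n \preccurlyeq p \sim E(\Os)$ by \eqref{E:supp}, and Lemma \ref{T:seq} gives $F(\Os) \preccurlyeq E(\Os)$. The hypothesis is symmetric in $h$ and $k$, so $F(\Os) \sim E(\Os)$.

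\smallskip

\textit{Proof of \eqref{E:strong}, $(\Leftarrow)$:} Fix $\e > 0$ and a finite set $\Xi \subset \h$ of unit vectors. Let $\Xi' = \Xi \cup k\Xi$, and consider the finite measure
$$\mu(B) = \sum_{\eta \in \Xi'} \|F(B)\eta\|^2.$$
Only countably many horizontal or vertical lines have positive measure. So there is a grid of squares of diameter $\e$ whose lines are all $\mu$-null. If $\Os_1, \dots, \Os_n$ are the open squares of the grid that meet the spectrum of $k$, then $\sum F(\Os_j)\eta = \eta$ for $\eta \in \Xi'$.

By the hypothesis and Lemma \ref{T:limits}(1), there are projections $r_j \leq F(\Os_j)$ with $r_j \preccurlyeq E(\Os_j)$, so close to $F(\Os_j)$ that $e = \sum r_j$ satisfies $\|e^\perp \eta\| < \e$ for $\eta \in \Xi'$. Lemma \ref{T:block} now gives a partial isometry $v$ with $v^*v = e$ and $\|hv - vk\| \leq 2\e$. By Lemma \ref{T:extend} there is a unitary $u$ with
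$$\|(u - v)\eta\| \leq \|(ue - v)\eta\| + \|e^\perp \eta\| < 2\e, \qquad \eta \in \Xi'.$$
For $\xi \in \Xi$ we obtain
\begin{align*}
\|(u^*hu - k)\xi\| &= \|(hu - uk)\xi\| \\
&\leq \|hv - vk\| + \|h\| \, \|(u-v)\xi\| + \|(u - v)k\xi\| \\
&\leq (4 + 2\|h\|)\e.
\end{align*}
Thus $k \in \overline{\U(h)}^s$. Since $k$ is normal, $k \in \overline{\U(h)}^{s^*}$.

\smallskip

\textit{Proof of \eqref{E:norm}, $(\Leftarrow)$:} Fix $\e > 0$, and cover the spectra of $h$ and $k$ by open discs $D_1, \dots, D_n$ of radius $\e$. We will find a unitary $u$ with $\|hu - uk\| \leq 12\e$.

Apply (P2) to each $E(D_j)$ and to each pair of these projections. This splits $\M$ into finitely many central summands, on each of which the $E(D_j)$ are mutually comparable and each is finite or properly infinite. It suffices to construct $u$ on one summand at a time. After renumbering, we may therefore assume that
$$E(D_1) \succcurlyeq E(D_2) \succcurlyeq \dots \succcurlyeq E(D_n),$$
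and that for some $m \geq 0$, $E(D_j)$ is properly infinite for $j \leq m$ and finite for $j > m$. The same then holds for the projections $F(D_j) \sim E(D_j)$.

Go through $D_1, \dots, D_m$ in order, selecting each disc that is disjoint from all those already selected. For a selected disc $D_i$, let
$$D_i^* = \bigcup \{D_j \mid i \leq j \leq m, \; D_j \cap D_i \neq \varnothing\},$$
a set of diameter at most $6\e$. Every $D_j$ with $j \leq m$ meets a selected $D_i$ with $i \leq j$, so the $D_i^*$ cover $D_1 \cup \dots \cup D_m$. Since the selected discs are disjoint, we can partition this union into Borel sets $B_i$, one for each selected disc, with
$$D_i \subseteq B_i \subseteq D_i^*.$$
(Assign a point that is in no selected disc to the first $D_i^*$ containing it.) Now $B_i$ is a finite disjoint union of Borel subsets of discs $D_j$ with $j \geq i$, so (P3) gives $E(D_i) \leq E(B_i) \preccurlyeq E(D_i)$. The same applies to $F$. Hence
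$$E(B_i) \sim E(D_i) \sim F(D_i) \sim F(B_i).$$

For $j > m$, let $B_j = D_j \setminus (D_1 \cup \dots \cup D_{j-1})$. The sets $D_j$ and $D_j \setminus B_j$ are both open and $E(D_j)$ is finite, so $E(B_j) \sim F(B_j)$ by \eqref{E:cancel}.

We have partitioned $D_1 \cup \dots \cup D_n$ into finitely many Borel sets $B$ of diameter at most $6\e$, each satisfying $E(B) \sim F(B)$. For each $B$ take a partial isometry from $F(B)$ onto $E(B)$. Their sum $u$ is unitary, and $\|u^*hu - k\| = \|hu - uk\| \leq 12\e$ by Lemma \ref{T:block}. This completes the proof of Theorem \ref{T:main}. \qed

\begin{remark} \label{T:metric}
The plane can be replaced by any compact metric space $X$. Let $\pi, \rho: C(X) \to \M$ be unital *-homomorphisms with spectral measures $E$ and $F$. The right-hand sides of \eqref{E:strong} and \eqref{E:norm} then characterize when $\rho$ is a point-strong*, respectively point-norm, limit of unitary conjugates of $\pi$. Only the following changes are needed.
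\begin{itemize}
\item Lemma \ref{T:block} bounds $\|\pi(f)v - v\rho(f)\|$ by twice the largest oscillation of $f$ on a set $B_j$.
\item Discs become open balls, and $k\Xi$ becomes the union of the sets $\rho(f)\Xi$ for the finitely many $f$ under consideration.
\item The squares become $\Os_j = D_j \setminus \overline{D_1 \cup \dots \cup D_{j-1}}$, where the $D_j$ are small open balls with $\mu$-null boundaries that cover $X$.
\end{itemize}
\end{remark}

\section{Some relations to the literature} \label{S:rel}

Several ingredients above are borrowed. Item numbers for \cite{S} and \cite{S2} refer to the arXiv versions.

The functions $f_n$ and the trace argument for finite algebras are taken from \cite[Section 3]{S}. So is the principle that finite spectral projections cancel while properly infinite ones absorb their neighbors. Grids with null lines were used by Gellar and Page and by Ding and Hadwin, as explained in \cite[Remark 3.1]{S}. The estimate in the forward half of \eqref{E:norm} is the usual one from Cuntz comparison of positive elements.

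We claim no novelty for the lemmas of Section \ref{S:back}, and have proved them to keep the argument self-contained. The approximation of isometries by unitaries is classical (see \cite{DM}), and the construction in Lemma \ref{T:extend} is close to the one in \cite[Lemma 8.7]{S}. Lemma \ref{T:limits}(2) is part of \cite[Theorem 3.4]{S2}, and Lemma \ref{T:seq} is noted in \cite[Remark 7.3]{S}. The rule for selecting discs comes from the finite Vitali covering lemma (\cite[Lemma 7.3]{R}), where the balls are ordered by radius.

What we believe to be new is the pair of constructions for the reverse implications. Ordering the discs by $\preccurlyeq$ replaces the successive case analyses for edges and vertices in \cite{S}. The partial isometry built from Lemma \ref{T:limits}(1) replaces the finite spectrum case, the sequence of grids in general position, and the separate treatment of finite and properly infinite algebras in the reverse half of \eqref{E:strong}. Once these changes are made, the extended center-valued trace and the classification of closures of equivalence classes in \cite{S2} are no longer needed anywhere.

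\end{document}
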